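\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,esint}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\newcommand{\RCD}{\mathrm{RCD}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\Hau}{\mathcal H}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\W}{\mathbb W}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}

\title[Orientability and duality for RCD spaces]{Orientability, ramified covers and Poincar\'e duality for non-collapsed RCD spaces}
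\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend Mitsuishi's theorems on orientability, fundamental classes and Poincar\'e duality from Alexandrov spaces to non-collapsed $\RCD(K,n)$ spaces. The duality theorem is refined to integer coefficients, with a sharp bound on the local torsion. We also show that the ramified orientable double cover of such a space, with or without boundary, is again $\RCD(K,n)$. This answers a question of Brena, Bru\`e and Pigati in every dimension; the case $n=3$ without boundary is due to Deng and Pigati. Moreover, non-orientability is stable under non-collapsed convergence, local orientability is decided by any one tangent cone, and it fails only in codimension at least three.
\end{abstract}

\maketitle

\section{Introduction}

Non-collapsed $\RCD$ spaces are the synthetic setting for the convergence theory of manifolds with lower bounds on Ricci curvature and volume. Throughout, $n\ge2$, and an \emph{$\RCD(K,n)$ space} is always non-collapsed, that is, its measure is the Hausdorff measure $\Hau^n$ (\cite{DG2}).

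\begin{example} The following spaces belong to this class.
\begin{itemize}
\item Alexandrov $n$-spaces of curvature $\ge\kappa$, with $K=(n-1)\kappa$ (\cite{Pe}, \cite{ZZ}).
\item Non-collapsed limits of complete $n$-manifolds with $\mathrm{Ric}\ge K$.
\item Cones and suspensions over $\RCD(n-2,n-1)$ spaces, for $n\ge3$ (\cite{Ke}).
\end{itemize}
\end{example}

For Alexandrov spaces, Mitsuishi \cite{Mi}, continuing work of Harvey and Searle \cite{HS}, proved that the homological and cohomological notions of orientability agree. He deduced rational Poincar\'e duality in degrees $n$ and $n-1$, computed the local homology in these degrees, and showed that positive curvature kills the rational homology in codimension one. His proofs are inductions over Perelman's conical neighborhoods. Under a Ricci bound such neighborhoods need not exist: the topological type can be infinite near a point (\cite{Me}).

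Honda \cite{Ho} introduced orientability for Ricci limit spaces. Brena, Bru\`e and Pigati \cite{BBP} proved that, for $\RCD$ spaces without boundary, the definitions by the manifold part, by volume forms and by currents are equivalent. Mondino and Perales \cite{MP} and Cavallucci, Marti, Mondino and Perales \cite{CMMP} developed the approach by currents; the latter compute the top homology of integral currents, also in the presence of boundary. These results concern the top degree. The next degree requires control of the loops which wind around the singular set, and that is our subject.

A \emph{domain} $M$ is a non-empty connected open subset of an $\RCD(K,n)$ space $X$. It is \emph{orientable} if its \emph{manifold part}, the set of points with a Euclidean neighborhood, is orientable. The boundary $\partial X$ is the closure of the set of points which have the half-space $\R^n_+$ as a tangent cone, and $M$ \emph{has no boundary} if $M\cap\partial X=\emptyset$. The density at $x$ is
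\[
\theta(x)=\lim_{r\to0}\frac{\Hau^n(B_r(x))}{\omega_nr^n}\in(0,1].
\]
We write $H_c^*$ for Alexander--Spanier cohomology with compact supports and $\bar H_*$ for Borel--Moore homology, which is Steenrod homology on compact sets (\cite{Br}, \cite{Ma}). We put $\bar H_k(M|x)=\varinjlim_{V\ni x}\bar H_k(V)$. On Alexandrov spaces these agree with the corresponding singular theories. The groups $H_0$, $H_1$ and $H^1$ are singular. Coefficients are $\Z$ unless indicated.

Our topological results begin with duality.

\begin{theorem}[Poincar\'e-type duality]\label{thm:PD}
Let $M$ be an oriented domain without boundary. For $k=n,n-1$, the Poincar\'e duality of the manifold part extends to a unique homomorphism
\[
D_M:H_c^k(M)\to H_{n-k}(M).
\]
It is natural for orientation-preserving open embeddings. For $k=n$ it is an isomorphism. For $k=n-1$ it is surjective, and its kernel is generated by finite subgroups $T_x$, $x\in M$, with $\# T_x\le1/\theta(x)$.
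\end{theorem}

\begin{corollary}\label{cor:PD}
For such $M$ we have
\[
H_c^{n-1}(M;\Q)\cong H_1(M;\Q)\quad\text{and}\quad H^1(M;\Z)\cong\bar H_{n-1}(M;\Z).
\]
If $\theta>1/2$ on $M$, then also $H_c^{n-1}(M;\Z)\cong H_1(M;\Z)$.
\end{corollary}

\begin{corollary}\label{cor:positive}
Let $X$ be an $\RCD(n-1,n)$ space without boundary. If $X$ is orientable, then $\bar H_{n-1}(X)=0$ and
\[
\#H_c^{n-1}(X)\le \Hau^n(\mathbb S^n)/\Hau^n(X).
\]
Otherwise $\bar H_{n-1}(X)\cong\Z_2$.
\end{corollary}

The constants are sharp. The space $\R^{n-4}\times C(\mathbb S^3/\Z_p)$ has $H_c^{n-1}\cong\Z_p$, $H_1=0$ and $\min\theta=1/p$. Iterated suspensions of the lens space $\mathbb S^3/\Z_p$ give equality in Corollary \ref{cor:positive}. In the middle degrees, duality already fails for Alexandrov spaces (\cite{Mi}).

\subsection{The ramified double cover and orientability}
The \emph{ramified double cover} $\hat X$ of a non-orientable space $X$ is the metric completion of the orientation cover of its almost regular part (Section \ref{sec:prelim}). The following is posed in \cite{BBP} as the primary open question of the theory, for spaces without boundary.

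\begin{problem}
Is the ramified double cover of an $\RCD(K,n)$ space an $\RCD(K,n)$ space?
\end{problem}

The answer was known to be affirmative for Alexandrov spaces \cite{HS} and for Ricci limits \cite{BBP}. Deng and Pigati \cite{DP} proved it for $n=3$ without boundary, where they also show that $X$ is an orbifold. We settle the general case.

\begin{theorem}\label{thm:cover}
Let $X$ be a non-orientable $\RCD(K,n)$ space, possibly with boundary. Then $\hat X$ is an orientable $\RCD(K,n)$ space, $X$ is its quotient by an isometric involution, and $\partial\hat X$ lies over $\partial X$.
\end{theorem}

The main theorem of \cite{Mi} now takes the following form.

\begin{theorem}\label{thm:main}
Let $M$ be a domain in an $\RCD(K,n)$ space $X$.
\begin{itemize}
\item[(A)] The following are equivalent:
\begin{itemize}
\item[(a)] $M$ is orientable and has no boundary;
\item[(b)] $H_c^n(M)\cong\Z$, and $H_c^n(V)\to H_c^n(M)$ is an isomorphism for every domain $V\subset M$;
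\item[(c)] $\bar H_n(M)\cong\Z$, and $\bar H_n(M)\to\bar H_n(M|x)$ is an isomorphism for every $x\in M$;
\item[(d)] $\bar H_n(M)\ne0$;
\item[(e)] $H_c^n(M)$ has positive rank.
\end{itemize}
\item[(B)] The torsion subgroup of $\bar H_{n-1}(M)$ is $\Z_2$ if $M$ is non-orientable and has no boundary. Otherwise it is zero.
\item[(C)] $\bar H_n(Q;A)=0$ for every compact $Q\subsetneq M$ and every abelian group $A$.
\item[(D)] For $x\in M$ the following are equivalent: $x$ has an orientable neighborhood; some tangent cone at $x$ is orientable; every tangent cone at $x$ is orientable. The points where this fails form a closed set, locally of Minkowski dimension at most $n-3$. If $x\notin\partial X$, then
\[
\big(\bar H_n(M|x),\bar H_{n-1}(M|x)\big)\cong
\begin{cases}(\Z,0)&\text{if these conditions hold},\\ (0,\Z_2)&\text{otherwise}.\end{cases}
\]
\end{itemize}
\end{theorem}

The dimension $n-3$ was predicted in \cite{BBP} and is attained by $\R^{n-3}\times C(\R P^2)$. Parts (A)--(C) follow quickly from the known structure theory, by the codimension argument used in \cite{HS} and \cite{Mi}. The substantial new statements are (D) and Theorems \ref{thm:PD} and \ref{thm:cover}. We make no claim about collapsed spaces, or about singular homology in degrees $n-1$ and $n$ when $X$ is not locally contractible.

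\subsection{A further application, and the method}
The stability of non-orientability was known for Ricci limits \cite{BBP} and for $n=3$ without boundary \cite{DP}.

\begin{corollary}\label{cor:stable}
Let $\RCD(K,n)$ spaces $(X_i,x_i)$ converge to $(Y,y)$ without collapsing. If every $B_L(x_i)$ is non-orientable, then so is $B_{L'}(y)$ for all $L'>L$. If $Y$ is compact, then for large $i$ the space $X_i$ is orientable exactly when $Y$ is.
\end{corollary}

Both Theorem \ref{thm:PD} and Theorem \ref{thm:cover} come from a result on Galois covers of the almost regular part, possibly of infinite degree. Suppose that such a cover becomes trivial in every blow-up of the form $\R^{n-2}\times C(S^1)$. Then it branches only in codimension three (Theorem \ref{thm:thin}), and hence its completion is an $\RCD$ space (Theorem \ref{thm:remove}). The second step is also used in proving the first: we apply it to a hypothetical bad blow-up of maximal volume ratio.

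In the second step we use the improved Kato inequality to cross a set of codimension three. Antonelli and Sz\'ekelyhidi \cite{AS} use it in this way for $L^\infty$ Riemannian metrics on manifolds, sharpening results of Dai--Wang--Wang--Wei and Honda--Sun. Here no Sobolev inequality is known on the cover in advance, so we sum over the fibers and work on the base.

\medskip\noindent
{\bf Organization}. Section \ref{sec:prelim} collects the structure theory and defines convergence of covers. Sections \ref{sec:remove} and \ref{sec:thin} carry out the two steps just described. Theorem \ref{thm:cover} is proved in Section \ref{sec:cover}, Theorem \ref{thm:PD} in Section \ref{sec:PD}, and Theorem \ref{thm:main} in Section \ref{sec:main}.

\section{Preliminaries}\label{sec:prelim}

We write $|A|=\Hau^n(A)$, and $\dim$ and $\dim_M$ for covering and upper Minkowski dimension. An $\Hau^{k+1}$-null set has $\dim\le k$, and a closed set with $\dim\le n-2$ does not separate a connected $n$-manifold (\cite{HW}). Removing such a set does not change $H^n_c$, so it does not affect orientability. A relatively closed subset $\Sigma$ of a domain is \emph{thin} if its compact subsets have $\dim_M\le n-3$. For $n=2$ this means $\Sigma=\emptyset$.

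\subsection{Structure theory}
Convergence $X_i\to Y$ is pointed Gromov--Hausdorff convergence, with a common $K$ and a positive lower bound on $|B_1(x_i)|$, realized in a proper metric space. Fix a small $\epsilon_n>0$. The \emph{almost regular part} of an open set $V$ is $V_\reg=V\cap\{\theta>1-\epsilon_n\}$. We use the following facts.

\begin{itemize}
\item[(F1)] (\cite{DG1}, \cite{DG2}.) The Bishop and Bishop--Gromov inequalities hold. Non-collapsing sequences subconverge to $\RCD(K,n)$ spaces, and volumes converge. Hence $\liminf\theta(y_i)\ge\theta(y)$ when $y_i\to y$. For an $\RCD(0,n)$ space $Y$ put $a(Y)=\lim_{r\to\infty}|B_r|/\omega_nr^n$. Then $\theta(y)\ge a(Y)$, with equality exactly when $Y$ is a cone with vertex $y$. If $x_i\to x$ in $X$ and $r_i\to0$, every limit $Y$ of $(r_i^{-1}X,x_i)$ has $a(Y)\ge\theta(x)$.

\item[(F2)] (\cite{DG2}, \cite{Ke}, \cite{KL}.) Outside a set $\mathcal S^{n-2}$ of Hausdorff dimension at most $n-2$, every point has $\R^n$ or $\R^n_+$ as a tangent cone. If $\R^{n-2}\times C(Z)$ is $\RCD(0,n)$, then $Z$ is an interval of length at most $\pi$ or a circle of length $2\pi\beta\le2\pi$. In the latter case we call this space $C_\beta$.

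\item[(F3)] (Reifenberg's theorem, \cite{CC}, \cite{KM}.) $X_\reg$ is open, has full measure, and is a topological $n$-manifold. If $X_i\ni y_i\to y\in Y_\reg$, then for large $i$ there are charts from the Euclidean unit ball into $(X_i)_\reg$, centered at $y_i$, which are uniformly bi-H\"older and whose images contain a ball of fixed radius about $y_i$. They subconverge to a chart at $y$.

\item[(F4)] (\cite{GRS}, \cite[Section 6]{De}.) Almost every pair of points is joined by a unique geodesic, and this geodesic lies in $X_\reg$. Hence $V_\reg$ is connected for every domain $V$, and the length metric of $X_\reg$ is $d$.

\item[(F5)] (\cite[Theorem 1.2]{BNS}.) We have $\theta\le1/2$ on $\partial X$. If $\R^n_+$ is a tangent cone at $y\in Y$, then $y$ has an open neighborhood homeomorphic to $\R^n_+$. If moreover $X_i\ni y_i\to y$ and $s>0$, then $\Hau^{n-1}(\partial X_i\cap B_s(y_i))>0$ for large $i$.

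\item[(F6)] (\cite[Theorem 2.4]{ABS}.) Let $A$ be compact and $\delta>0$. Suppose that no ball $B_r(x)$ with $x\in A$ and $r\le\delta$ is $\delta r$-close to the $r$-ball about the vertex of a cone $\R^{n-2}\times C(Z)$. Then $\dim_MA\le n-3$.

\item[(F7)] (\cite{Wa}.) Given $x$ and $r>0$, all loops in a sufficiently small ball about $x$ are contractible in $B_r(x)$.
\end{itemize}

In particular, for every domain $M$,
\begin{equation}\label{eq:dim}
\dim(M\setminus M_\reg)\le
\begin{cases}n-1&\text{always},\\ n-2&\text{if $M$ has no boundary}.\end{cases}
\end{equation}
By (F5), the manifold part of $M$ differs from $M_\reg$ by a subset of $\mathcal S^{n-2}$. So $M$ is orientable if and only if $M_\reg$ is.

\subsection{Marked domains and their limits}

\begin{lemma}\label{lem:loops}
Let $X_i\to Y$ and let $Q\subset Y_\reg$ be compact. There is $\sigma>0$ such that the following holds for large $i$. Every loop $c$ in $Q$ is $\sigma$-close to a loop $c'$ in $X_i$. Every such $c'$ lies in $U_i=(X_i)_\reg\cap B_1(Q)$, and its free homotopy class in $U_i$ depends only on that of $c$ in $Q$. With base points, $c\mapsto c'$ is a homomorphism $\pi_1(Q)\to\pi_1(U_i)$.

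For fixed $c$ and large $i$, the loop $c'$ preserves orientation if and only if $c$ does.
\end{lemma}

\begin{proof}
By (F3) we can choose $\sigma$ so that, for large $i$, all loops in $X_i$ of diameter at most $10\sigma$ and within $10\sigma$ of $Q$ contract in $U_i$. Given a loop or a homotopy in $Q$, subdivide it finely, move the vertices to nearest points of $X_i$, join them by geodesics, and fill in the small cells. This proves the first part.

For the last assertion, cover $c$ by a cyclic chain of limit charts as in (F3), after passing to a subsequence. The transition maps in $X_i$ converge to those in $Y$, so their local degrees are eventually the same. The product of these degrees is the orientation character.
\end{proof}

\begin{definition}
A \emph{marked domain} $(X,M,N)$ is a domain $M\subset X$ with a normal subgroup $N\subset\pi_1(M_\reg)$. Its \emph{group} is $G=\pi_1(M_\reg)/N$. If $M=X$ we speak of a \emph{marked space} $(X,N)$. An open set $V\subset M$ is \emph{trivial} if all loops in $V_\reg$ belong to $N$. The \emph{branch locus} $\Sigma$ is the set of points of $M$ without a trivial neighborhood. The marked domain is \emph{thin} if $\Sigma$ is thin.
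\end{definition}

Membership in $N$ makes sense for free loops, since $N$ is normal. The set $\Sigma$ is closed in $M$ and disjoint from $M_\reg$.

We write $(X_i,M_i,N_i,x_i)\to(Y,N,y)$ if
\begin{itemize}
\item $(X_i,x_i)\to(Y,y)$, and for each $L$ we have $B_L(x_i)\subset M_i$ for large $i$;
\item whenever loops $c_i$ converge uniformly to a loop $c$ in $Y_\reg$, we have $c_i\in N_i\iff c\in N$ for large $i$.
\end{itemize}
Since $\pi_1(Y_\reg)$ is countable, Lemma \ref{lem:loops} shows that a sequence with the first property has a convergent subsequence. For the same reason, a limit of limits is the limit of a diagonal sequence.

\begin{definition}
Let $Q\subset M$ be compact. A \emph{blow-up along $Q$} is a limit of $(r_i^{-1}X,M,N,x_i)$ with $r_i\to0$ and $d(x_i,Q)\to0$. We call $(X,M,N)$ \emph{unramified} (in codimension two) if every blow-up whose underlying space is some $C_\beta$ has trivial group.
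\end{definition}

The fundamental group of $(C_\beta)_\reg$ is generated by the \emph{meridian}, the unit circle about the vertex in $\{0\}\times C(S^1)$. So the condition says that loops converging to a meridian eventually belong to $N$.

\section{Covers branched in codimension three}\label{sec:remove}

For a marked space $(X,N)$, let $\hat X$ be the completion, in the length metric, of the $G$-cover of $X_\reg$. Let $\pi:\hat X\to X$ be the projection. By (F4), the cover extends over each trivial ball, and this does not change its length metric. So $\pi$ restricts to a locally isometric covering $\Omega\to X\setminus\Sigma$, and $\hat X$ is the completion of $\Omega$. If $G$ is finite, then $X=\hat X/G$.

\begin{theorem}\label{thm:remove}
If $X$ is $\RCD(K,n)$ and $(X,N)$ is thin, then $\hat X$ is $\RCD(K,n)$.
\end{theorem}

We recall the analytic tools. Harmonic functions are locally Lipschitz (\cite{Ji}). Let $f$ be locally Lipschitz with $\Delta f\in W^{1,2}_\loc$. Then $\Hess f\in L^2_\loc$, $\nabla|\nabla f|^2=2\Hess f(\nabla f)$, $\operatorname{tr}\Hess f=\Delta f$, and
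\begin{equation}\label{eq:Bochner}
-\frac12\int\nabla|\nabla f|^2\cdot\nabla\psi\ge\int\psi\big(|\Hess f|^2+\nabla f\cdot\nabla\Delta f+K|\nabla f|^2\big)
\end{equation}
for bounded, compactly supported $0\le\psi\in W^{1,2}$ (\cite{Gi}, \cite{Han}).

For $r\le1$, each ball $B_r(x)$ has a \emph{cut-off} $0\le\psi\le1$, equal to $1$ on $B_r(x)$ and supported in $B_{2r}(x)$, with $r|\nabla\psi|+r^2|\Delta\psi|\le C(K,n)$ (\cite[Lemma 3.1]{MN}). Multiply the functions $1-\psi$ for the balls of radius $2r$ about an $r$-net in $\Sigma$. This gives $\chi_r$ with the same bounds, equal to $0$ on $B_r(\Sigma)$ and to $1$ outside $B_{4r}(\Sigma)$. Thinness means that, for compact $Q$ and $\epsilon>0$,
\begin{equation}\label{eq:tube}
|Q\cap B_{4r}(\Sigma)|=O(r^{3-\epsilon}).
\end{equation}

Call $0\le h\in L^1_\loc(O)$ a \emph{subsolution} on an open set $O\subset X$ if $\int h(\Delta\varphi+|K|\varphi)\ge0$ for all Lipschitz $\varphi\ge0$ with bounded Laplacian and compact support in $O$. This is a local property, and it is preserved by $L^1_\loc$ limits.

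\begin{lemma}\label{lem:mean}
If $h$ is a subsolution near $\bar B_{2r}(x)$ and $r\le1$, then $h\le C\fint_{B_{2r}(x)}h$ almost everywhere on $B_{r/2}(x)$, where $C=C(K,n)$.
\end{lemma}

\begin{proof}
Let $\psi$ be the cut-off of $B_r(x)$, and let $g\ge0$ be bounded and supported in $B_{r/2}(x)$. Put $I(t)=\int h\psi P_tg$, where $P_t$ is the heat semigroup, and $J=\|g\|_{L^1}\fint_{B_{2r}(x)}h$. Testing with $\psi P_tg$ gives
\[
I'(t)\ge-|K|I(t)-\int h\,(2\nabla\psi\cdot\nabla P_tg+P_tg\,\Delta\psi).
\]
The supports of $g$ and $\nabla\psi$ are at least $r/2$ apart. By the Gaussian bounds for the heat kernel and its gradient (\cite{JLZ}), the last integral is at most $Cr^{-2}J$ for $t\le r^2$, and $I(r^2)\le CJ$. Hence $\int hg=I(0)\le CJ$.
\end{proof}

For a function $u$ on $\Omega$, define a function on the base by
\[
[u](x)=\Big(\sum_{\pi(p)=x}u(p)^2\Big)^{1/2},
\]
and write $[\nabla u]$ for $[\,|\nabla u|\,]$. The next lemma holds for any covering, with countable fibers, of the complement of a closed thin set $\Sigma$.

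\begin{lemma}\label{lem:gradient}
Let $n\ge3$ and let $O\subset X$ be open. If $U$ is harmonic on $\pi^{-1}(O\setminus\Sigma)$ and $U,|\nabla U|\in L^2$, then $[\nabla U]\in L^\infty_\loc(O)$.
\end{lemma}

\begin{proof}
Over a small ball in $O\setminus\Sigma$, the function $U$ is a sequence $(f_j)$ of harmonic functions. So $[U]$ is subharmonic there, and $|\nabla[U]|\le[\nabla U]\in L^2(O)$. By \eqref{eq:tube}, $|\nabla\chi_r|\to0$ in $L^2_\loc$. Testing with $\chi_r\varphi$ and letting $r\to0$ shows that $[U]$ is a subsolution on $O$. By Lemma \ref{lem:mean}, it is locally bounded.

Off $\Sigma$ we have $\Delta[U]^2=2[\nabla U]^2$. Testing this with a cut-off gives
\begin{equation}\label{eq:Cacc}
\fint_{B_{2s}(x)}[\nabla U]^2\le Cs^{-2},\qquad s=\min\{d(x,\Sigma)/8,\,s_0\},
\end{equation}
for $x\notin\Sigma$ in a compact subset of $O$, on which $C$ and $s_0>0$ depend.

Let $w^2=1+\sum_{j\le J}|\nabla f_j|^2$. Each $\Hess f_j$ is trace-free, so its squared operator norm is at most $\frac{n-1}n|\Hess f_j|^2$. Hence $|\nabla w|^2\le\frac{n-1}n\sum_{j\le J}|\Hess f_j|^2$, and \eqref{eq:Bochner} gives
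\[
\tfrac12\Delta w^2\ge\tfrac n{n-1}|\nabla w|^2-|K|w^2.
\]
With $\alpha=\frac{n-2}{n-1}$, the chain rule yields $\Delta w^\alpha\ge-|K|w^\alpha$. Letting $J\to\infty$, we find that $h=(1+[\nabla U]^2)^{\alpha/2}$ is a subsolution on $O\setminus\Sigma$.

By Lemma \ref{lem:mean} and \eqref{eq:Cacc}, $h\le Cd(\cdot,\Sigma)^{-\alpha}$ locally in $O$. If we test with $\chi_r\varphi$, the terms containing derivatives of $\chi_r$ are therefore $O(r^{-2-\alpha}r^{3-\epsilon})$. They tend to zero, because $\alpha<1$. So $h$ is a subsolution on all of $O$, and Lemma \ref{lem:mean} applies once more.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:remove}]
Let $m=\Hau^n|_\Omega$ and let $\W$ be the space of $u\in W^{1,2}_\loc(\Omega)$ with $u,|\nabla u|\in L^2(m)$. The form $\int|\nabla u|^2dm$ on $\W$ is a strongly local Dirichlet form. From now on, $\Delta$ and $P_t$ denote its generator and semigroup. Since $\Omega$ is a length space locally isometric to $X$, a function with $|\nabla u|\le1$ has a $1$-Lipschitz representative on $\hat X$.

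\emph{Step 1: the Bochner inequality.} We claim that
\begin{equation}\label{eq:BE}
\frac12\int|\nabla u|^2\Delta\phi\ge\int\phi\Big(\frac{(\Delta u)^2}n+\nabla u\cdot\nabla\Delta u+K|\nabla u|^2\Big)
\end{equation}
whenever $u,\phi\in D(\Delta)$, $\Delta u\in\W$, $\phi\ge0$ and $\phi,\Delta\phi\in L^\infty$. By spectral truncation we may assume that $u$ has bounded spectral support. Then $U(p,t)=(e^{t\sqrt{-\Delta}}u)(p)$ is harmonic on $\Omega\times(-1,1)$, with $U,|\nabla U|\in L^2$. Apply Lemma \ref{lem:gradient} on the $\RCD(\min\{K,0\},n+1)$ space $X\times\R$. Since $U(\cdot,t)\to u$ in $\W$ as $t\to0$, we get $[\nabla u]\in L^\infty_\loc(X)$.

Put $g=|\nabla u|$ and $e=\nabla u\cdot\nabla\Delta u+Kg^2\in L^1(m)$. Multiplying $\chi_r$ by large-scale cut-offs, we obtain Lipschitz functions $0\le\zeta_k\le1$, compactly supported in $X\setminus\Sigma$, such that
\[
\zeta_k\to1\text{ a.e.},\qquad\int_\Omega g^2|\nabla\zeta_k|^2=\int_X[\nabla u]^2|\nabla\zeta_k|^2\to0.
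\]
Here functions on $X$ are identified with their lifts.

If $\zeta$ is Lipschitz and supported in an evenly covered ball, then \eqref{eq:Bochner} with $\psi=\zeta^2$ gives, on each sheet,
\begin{equation}\label{eq:Hess}
\int\zeta^2|\Hess u|^2\le4\int g^2|\nabla\zeta|^2+2\int\zeta^2|e|.
\end{equation}
Summing over the sheets, we see that $\Hess u$ is square integrable over compact subsets of $X\setminus\Sigma$. By a partition of unity on the base, \eqref{eq:Bochner} therefore holds on $\Omega$ for $\psi=\zeta_k^2$ and for $\psi=\zeta_k\phi$.

The first choice gives \eqref{eq:Hess} for $\zeta_k$. Hence $\Hess u\in L^2(m)$ and $g\in\W$. Testing $\Delta\phi$ against $\phi\min\{g,l\}^2$ and letting $l\to\infty$ gives
\[
\int g^2|\nabla\phi|^2\le2\|\phi\Delta\phi\|_{L^\infty}\int g^2+4\|\phi\|_{L^\infty}^2\int|\nabla g|^2<\infty.
\]
For the second choice, the left side of \eqref{eq:Bochner} equals
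\[
\frac12\int\zeta_kg^2\Delta\phi+\frac12\int g^2\nabla\zeta_k\cdot\nabla\phi-\int\phi g\,\nabla g\cdot\nabla\zeta_k.
\]
The last two terms tend to zero by the Cauchy--Schwarz inequality. As $|\Hess u|^2\ge(\Delta u)^2/n$, this proves \eqref{eq:BE}.

By \cite[Corollary 2.3]{AGS}, which concerns abstract Dirichlet forms, \eqref{eq:BE} implies
\begin{equation}\label{eq:gradient}
|\nabla P_tf|^2\le e^{-2Kt}P_t|\nabla f|^2,\qquad|\nabla P_tf|\le Ct^{-1/2}\|f\|_{L^\infty}
\end{equation}
for $0<t\le1$, and for $f\in\W$ and $f\in L^2\cap L^\infty$ respectively.

\emph{Step 2: volume growth.} If $G$ is infinite, we do not yet know that balls have finite measure. We use the standard argument for F.-Y. Wang's log-Harnack inequality. Fix $E\subset\Omega$ of finite measure and $p\in\Omega$ with $b=P_11_E(p)>0$. For $A>0$ and $0\le s\le1$, put $f_s=\log(1+AP_{1-s}1_E)$ and $v_s=P_sf_s$. Then, with $c=e^{-2|K|}$,
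\[
\partial_sv_s=-P_s|\nabla f_s|^2\le-c|\nabla v_s|^2.
\]
By \eqref{eq:gradient} the $v_s$ are equi-Lipschitz, and $\partial_sv_s$ is bounded and Lipschitz, locally uniformly in $s\in(0,1)$. So the inequality holds everywhere, with the local Lipschitz constant in place of $|\nabla v_s|$. Along a Lipschitz path $\gamma$ from $q$ to $p$ we get $\frac d{ds}v_s(\gamma_s)\le|\dot\gamma_s|^2/4c$. Thus
\[
b\log(1+A)\le\log\big(1+AP_11_E(q)\big)+d(p,q)^2/4c.
\]
Choose $A$ with $b\log(1+A)=1+d(p,q)^2/4c$. Then $P_11_E(q)\ge1/A$. Since $\int P_11_E\,dm\le m(E)$, we obtain $m(B_r(p))\le Ce^{Cr^2}$.

\emph{Step 3: conclusion.} By locality of weak gradients, $W^{1,2}(\hat X,d,m)$ embeds isometrically in $\W$. It contains the Lipschitz functions $P_tf$, $f\in L^2\cap L^\infty$, which are dense in $\W$. So the two spaces coincide. Thus $(\hat X,d,m)$ is an infinitesimally Hilbertian length space with the Sobolev-to-Lipschitz property, the growth bound of Step 2, and \eqref{eq:BE}. These properties characterize the curvature-dimension condition $\RCD(K,n)$ (\cite{EKS}, with \cite{CM}, \cite{Li}). Finally, Bishop--Gromov gives $m(B_r)\ge c'r^n$ locally uniformly, so $\Hau^n\ll m$. Hence $\Hau^n(\hat X\setminus\Omega)=0$ and $m=\Hau^n$.
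\end{proof}

\section{The size of the branch locus}\label{sec:thin}

\begin{theorem}\label{thm:thin}
Let $(X,M,N)$ be unramified.
\begin{enumerate}
\item It is thin, and so are all its blow-ups.
\item Let $x\in M$, $r_i\to0$, and let $N_i\supset N$ be normal subgroups. If $(r_i^{-1}X,M,N_i,x)$ converges to a marked space with trivial group, then $B_{r_i}(x)$ is trivial for $N_i$ when $i$ is large.
\end{enumerate}
\end{theorem}

The difficulty is that loops outside $N$ may run so close to the singular set that they disappear in a limit. We detect them by random triangles. For a marked domain with $B_{2r}(x)\subset M$, let
\[
\tau(x,r)=\frac{(\Hau^n)^{\otimes3}\{(a,b,c)\in B_r(x)^3:\ \triangle abc\notin N\}}{|B_r(x)|^3}.
\]
By (F4), almost every triple is \emph{generic}, meaning that its geodesic triangle $\triangle abc$ is unique and lies in $M_\reg$.

\begin{lemma}\label{lem:cont}
If marked domains converge to $(Y,N)$, $y_i\to y$ and $r_i\to r>0$, then $\tau(y_i,r_i)\to\tau(y,r)$. In a fixed marked domain, $\tau$ is continuous.
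\end{lemma}

\begin{proof}
If generic triples converge to a generic triple of $Y$, their triangles converge, by uniqueness. So eventually they belong to $N_i$ exactly when the limit triangle belongs to $N$. Both assertions now follow, because the measures converge weakly and metric spheres are null.
\end{proof}

\begin{lemma}\label{lem:small}
There is $\eta_0=\eta_0(n)>0$ with the following property. Suppose that $Kr^2\ge-1$, $B_{5r}(x)\subset M$, and $\tau(y,s)\le\eta_0$ for all $y\in B_r(x)$ and $0<s\le2r$. Then $B_r(x)$ is trivial.
\end{lemma}

\begin{proof}
Rescale so that $r=1$. Call a measurable section $\sigma$ of the $G$-cover over a ball \emph{flat} if, for all pairs $(a,b)$ in the ball except a proportion $\eta_0$, the lift of the geodesic $ab$ starting at $\sigma(a)$ ends at $\sigma(b)$. Translates of flat sections by $G$ are flat. By Fubini's theorem, every ball with $\tau\le\eta_0$ has a flat section: lift the geodesics issuing from a suitable point.

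Let $\sigma,\sigma'$ be flat over balls of radius at most $8t$, both containing a ball $E$ of radius $t$. Write $\sigma'(a)=g(a)\sigma(a)$. By doubling, $g(a)=g(b)$ for all pairs in $E$ except a proportion $C\eta_0$, where $C=C(n)$. Hence
\begin{equation}\label{eq:majority}
g\text{ is constant on all of $E$ except a proportion }C\eta_0.
\end{equation}
Say that $\sigma$ and $\sigma'$ \emph{agree} on $E$ if they are equal on more than half of $E$. For small $\eta_0$, \eqref{eq:majority} shows that they then differ on a proportion at most $C\eta_0$. This self-improvement keeps errors from accumulating.

Fix a flat section over $B_2(x)$, and call it $\sigma_{y,-1}$ for every $y\in B_1(x)$. For $k\ge0$, choose inductively a flat section $\sigma_{y,k}$ over $B_{2^{-k}}(y)$ which agrees there with $\sigma_{y,k-1}$. We claim that $\sigma_{y,k}$ and $\sigma_{y',k}$ agree on $E=B_{2^{-k-1}}(y)$ whenever $d(y,y')\le2^{-k-1}$. Indeed, by induction and doubling,
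\[
\sigma_{y,k}=\sigma_{y,k-1}=\sigma_{y',k-1}=\sigma_{y',k}
\]
on all of $E$ except a proportion $C'(n)\eta_0<1/2$.

Now let $y\in B_1(x)_\reg$, and take $k_0$ such that $B_{2^{3-k_0}}(y)$ is evenly covered. Let $d(y,y')\le2^{-k_0-1}$ and $k\ge k_0$. The sheets are flat sections over $B_{2^{-k}}(y')$, so $\sigma_{y',k}$ agrees with exactly one of them. This sheet does not depend on $k$, and by the claim it does not depend on $y'$. These sheets define a continuous section over $B_1(x)_\reg$. A Galois cover with a section is trivial.
\end{proof}

For thin marked spaces, Theorem \ref{thm:remove} prevents the loss of loops in a limit. The use of connectedness in the limit of the covers follows the idea of \cite{BBP} for Ricci limits.

\begin{lemma}\label{lem:noloss}
Let thin marked spaces $(X_i,N_i,x_i)$ with $\#G_i\le l$ converge to $(Y,N,y)$. If no $B_L(x_i)$ is trivial, then $B_{L'}(y)$ is not trivial for any $L'>L$.
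\end{lemma}

\begin{proof}
Lifting a loop outside $N_i$, we find $1\ne g_i\in G_i$ which preserves a component $W_i$ of $\pi_i^{-1}B_L(x_i)$. The preimage of a ball is a union of at most $l$ balls of the same radius, so $\operatorname{diam}W_i\le2lL$.

Choose base points in $W_i$ over $x_i$. By Theorem \ref{thm:remove} and (F1), after passing to a subsequence, $\hat X_i$ converges to an $\RCD(K,n)$ space $Z$, $g_i$ to an isometry $g$, and $\pi_i$ to a map $\pi:Z\to Y$ with $\pi g=\pi$. The Hausdorff limit of the $\overline W_i$ is connected and $g$-invariant. So it lies in a $g$-invariant component $W$ of $\pi^{-1}B_{L'}(y)$.

We claim that $\pi(Z_\reg)\subset Y_\reg\cup\mathcal S^{n-2}$. Let $z_i\to z\in Z_\reg$. For some $s>0$ and large $i$, we have $\theta>1/2$ on $B_s(z_i)$. The map $\pi_i$ sends this ball onto $B_s(\pi_iz_i)$ and preserves the density over $X_i\setminus\Sigma_i$. Thus $\partial X_i\cap B_s(\pi_iz_i)$ lies in the $\Hau^{n-1}$-null set $\Sigma_i$. By (F5), $\R^n_+$ is not a tangent cone at $\pi(z)$, and the claim follows from (F2).

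The $\pi$-preimage of a ball is covered by $l$ balls of twice the radius, so $\pi^{-1}\mathcal S^{n-2}$ is $\Hau^{n-1}$-null. Hence $W'=W_\reg\cap\pi^{-1}(Y_\reg)$ is obtained from the connected manifold $W_\reg$ by removing a closed set of dimension at most $n-2$. It is therefore connected, and it is $g$-invariant.

Take a path in $W'$ from a point $p$ to $gp$, and approximate it by paths in $\hat X_i$ from $p_i$ to $g_ip_i$. Their projections are loops $c_i$ converging to a loop $c$ in $B_{L'}(y)_\reg$. For large $i$, the loop $c_i$ lies in $(X_i)_\reg$, over which $G_i$ acts freely. So $c_i\notin N_i$, and hence $c\notin N$.
\end{proof}

\begin{lemma}\label{lem:gap}
For $v>0$ there is $\eta=\eta(n,v)\in(0,\eta_0)$ with the following property. Let $(Y,N)$ be thin, where $Y$ is $\RCD(0,n)$ and $a(Y)\ge v$. Then $\#G\le1/a(Y)$. If $G\ne1$ and $y\in Y$, then $\tau(y,r)>\eta$ for all large $r$.
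\end{lemma}

\begin{proof}
Take $k$ distinct points of $\hat Y$ over a point $o\in Y_\reg$. Lifting paths from $o$, we find $k$ preimages of each point of $B_r(o)_\reg$ in one ball of radius $r+C$, with $C$ independent of $r$. Theorem \ref{thm:remove} and Bishop's inequality give $k|B_r(o)|\le\omega_n(r+C)^n$. Hence $k\le1/a(Y)$.

For the second assertion it suffices, by scaling, to find $\eta$ such that $\tau(y,1)>\eta$ whenever $B_{1/4}(y)$ is not trivial. If there were no such $\eta$, Lemmas \ref{lem:cont} and \ref{lem:noloss} would give a limit with $\tau(y,1)=0$ in which $B_{1/3}(y)$ is not trivial. But then $\tau$ vanishes on all balls inside $B_1(y)$, contrary to Lemma \ref{lem:small}.
\end{proof}

Fix $v>0$ and $\eta=\eta(n,v)$. Call $(Y,N,y)$ \emph{critical} if $Y$ is $\RCD(0,n)$, $a(Y)\ge v$, and
\[
\tau(y,1)=\eta,\qquad\tau(y,r)\le\eta\quad\text{for all }r\ge1.
\]
Limits of critical spaces are critical. By Lemma \ref{lem:gap}, \emph{a critical space is not thin}.

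\begin{lemma}\label{lem:pick}
Let $(X_i,M_i,N_i,x_i)\to(Y,N,y)$, where $X_i$ is $\RCD(K_i,n)$, $K_i\to0$, $a(Y)\ge v$ and $G=1$. Suppose that no $B_1(x_i)$ is trivial. Then there are $y_i\in B_1(x_i)$ and $s_i\to0$ such that $(s_i^{-1}X_i,M_i,N_i,y_i)$ subconverges to a critical space.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:small}, there is $y_i\in B_1(x_i)$ with $\tau(y_i,s)\ge\eta$ for some $s\le2$. Let $s_i$ be the largest such $s$. Since $\tau\equiv0$ on $Y$, Lemma \ref{lem:cont} gives $s_i\to0$. So $\tau(y_i,s_i)=\eta$, and $\tau(y_i,s)<\eta$ for $s_i<s\le2$. By Bishop--Gromov and volume convergence, any limit $Y'$ of the rescaled spaces has $a(Y')\ge a(Y)$. It is critical by Lemma \ref{lem:cont}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:thin}]
Fix a compact $Q\subset M$ and put $v=\min_Q\theta$. Let $\mathcal B$ be the class of all limits of sequences $(r_i^{-1}X,M,N_i,x_i)$ with $r_i\to0$, $d(x_i,Q)\to0$ and $N_i\supset N$. Its members are $\RCD(0,n)$ with $a\ge v$. It is closed under rescaling, change of base point and limits, so it contains all blow-ups of its members.

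A member of the form $\R^{n-2}\times C(Z)$ has trivial group. If $Z$ is a circle, this holds because $(X,M,N)$ is unramified. If $Z$ is an interval, the almost regular part is convex. We deduce:

\smallskip
$(*)$ \emph{Consider either $(X,M,N)$ with $Q'=Q$, or a member of $\mathcal B$ with any compact set $Q'$. If no blow-up along $Q'$ is critical, then $\dim_M(\Sigma\cap Q')\le n-3$.}
\smallskip

Indeed, otherwise (F6) gives $x_i\in\Sigma\cap Q'$ and $r_i\to0$ such that the rescalings by $r_i^{-1}$ at $x_i$ converge to some $\R^{n-2}\times C(Z)$. This limit has trivial group, but no ball about $x_i$ is trivial. So Lemma \ref{lem:pick} produces a critical blow-up along $Q'$.

It now suffices to show that $\mathcal B$ has no critical member. Then (1) follows from $(*)$, and (2) follows from Lemma \ref{lem:pick} with $Q=\{x\}$.

Suppose that critical members exist. The function $a$ is upper semicontinuous under convergence, so there is a critical $Y\in\mathcal B$ with $a(Y)$ maximal. Let $\Sigma$ be its branch locus, and let
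\[
F=\{y\in Y:\theta(y)=a(Y)\}
\]
be its set of cone vertices. If $Q'\subset Y\setminus F$ is compact, every blow-up along $Q'$ has $a\ge\min_{Q'}\theta>a(Y)$, and so is not critical. By $(*)$, $\dim_M(\Sigma\cap Q')\le n-3$. If $F=\emptyset$, then $Y$ is thin, a contradiction.

Otherwise $Y=\R^k\times C(Z)$, where $C(Z)$ contains no line. Any two cone vertices lie on a line, so $F=\R^k\times\{o\}$. As the group of $Y$ is not trivial, $k\le n-3$. Translations along $\R^k$ and dilations preserve $Y_\reg$ and the free homotopy class of each loop in it. Hence they preserve $\Sigma$.

Let $\rho$ be the distance from $F$ and $Q'=[-1,1]^k\times\{1\le\rho\le2\}$. For $\epsilon>0$, the set $\Sigma\cap Q'$ is covered by $O(r^{3-n-\epsilon})$ balls of radius $r\le1$. In a bounded region, the shell $\{2^{-j}\le\rho\le2^{1-j}\}$ is covered by $O(2^{jk})$ translates of $2^{-j}Q'$. So in that region $\Sigma\cap\{\rho\le2\}$ is covered by
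\[
O\Big(r^{-k}+\sum_{1\le2^j\le1/r}2^{jk}(2^jr)^{3-n-\epsilon}\Big)=O(r^{3-n-\epsilon})
\]
balls of radius $r$. Again $Y$ is thin, a contradiction.
\end{proof}

\section{Proof of Theorem \ref{thm:cover} and Corollary \ref{cor:stable}}\label{sec:cover}

The \emph{orientation marking} is the subgroup $N$ of orientation-preserving loops. For this marking, trivial means orientable. By Lemma \ref{lem:loops}, orientation markings converge to the orientation marking of the limit. Since $C_\beta$ is orientable, the orientation marking is unramified. By Theorem \ref{thm:thin}, it is thin.

\begin{proof}[Proof of Theorem \ref{thm:cover}]
By Theorem \ref{thm:remove}, $\hat X$ is $\RCD(K,n)$, and $X=\hat X/\Z_2$. The projection is a local isometry outside the $\Hau^{n-1}$-null set $\pi^{-1}\Sigma$. So $\hat X_\reg$ differs from the orientable manifold $\pi^{-1}(X_\reg)$ by a closed subset of dimension at most $n-2$, and it is orientable. Over $X\setminus\partial X$, the set $\partial\hat X$ is contained in $\pi^{-1}\Sigma$. By (F5), applied to a constant sequence, it is empty there.
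\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:stable}]
The first assertion is Lemma \ref{lem:noloss} with $l=2$. Conversely, by Lemma \ref{lem:loops}, an orientation-reversing loop in $Y_\reg$ gives one in $(X_i)_\reg$ for all large $i$.
\end{proof}

\section{Proof of Theorem \ref{thm:PD} and its corollaries}\label{sec:PD}

Let $M$ be an oriented domain without boundary, and put $S=M\setminus M_\reg$. By \eqref{eq:dim} and Poincar\'e duality on $M_\reg$, we have an exact sequence
\begin{equation}\label{eq:j}
H_c^{n-2}(S)\to H_c^{n-1}(M_\reg)\cong H_1(M_\reg)\xrightarrow{\ j\ }H_c^{n-1}(M)\to0.
\end{equation}
Let $N$ consist of the loops $c$ with $j[c]=0$. The group of this marking is $G=H_c^{n-1}(M)$.

\begin{lemma}\label{lem:meridian}
$(X,M,N)$ is unramified.
\end{lemma}

\begin{proof}
Consider a blow-up $X_i=r_i^{-1}X\to C_\beta$, with $x_i$ converging to the origin, and loops $c_i$ converging to the meridian $c$. It suffices to show that $j[c_i]=0$ along a subsequence.

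As $C_\beta$ is homeomorphic to $\R^n$, the ambient space of the convergence retracts onto it. Restricting the retraction gives continuous maps $f_i:B_3(x_i)\to C_\beta$ whose displacement tends to zero.

Let $\Phi:C_\beta\to\R^{n-2}\times[0,\infty)$ record the Euclidean coordinate and the distance from the axis. In the target, let $A$ be the open ball of radius $1/2$ about $(0,1)$, and let $E\supset A$ be the relatively open half-ball of radius $2$ about the origin. Put
\[
T=\Phi^{-1}A\cong A\times S^1,\qquad T_i=f_i^{-1}T,\qquad V_i=(\Phi f_i)^{-1}E.
\]
For large $i$ we have $T_i\subset M_\reg$, and the maps $f_i:T_i\to T$ and $\Phi f_i:V_i\to E$ are proper. Let $\mu$ generate $H_c^{n-1}(A)$, and let $z_i\in H_1(T_i)$ be the Poincar\'e dual of $(\Phi f_i)^*\mu$. Since $H_c^{n-1}(E)=0$, the class $(\Phi f_i)^*\mu$ vanishes in $H_c^{n-1}(V_i)$. Hence $j(z_i)=0$.

It remains to identify $z_i$. Take charts $\phi_i\to\phi$ as in (F3) at a point $q$ of $c$. The set $f_i^{-1}(q)$ shrinks to the center of the chart, and $f_i\phi_i\to\phi$ uniformly. So $f_i:T_i\to T$ has degree $\pm1$. The Poincar\'e dual of $\Phi^*\mu$ in $T$ is $\pm[c]$, so the projection formula gives $f_{i*}z_i=\pm[c]$.

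Let $t_i:H_1(\overline T)\to H_1(M_\reg)$ be given by Lemma \ref{lem:loops}. Every loop in $T_i$ is close to its image under $f_i$, so $t_if_{i*}$ is induced by the inclusion. Therefore $z_i=\pm t_i[c]=\pm[c_i]$ in $H_1(M_\reg)$.
\end{proof}

\begin{proposition}\label{prop:local}
For $x\in M$ and every sufficiently small ball $V$ about $x$, the image of $H_c^{n-1}(V)\to H_c^{n-1}(M)$ has at most $1/\theta(x)$ elements.
\end{proposition}

\begin{proof}
By \eqref{eq:j} for $V$, this image is generated by the classes $j[c]$ of the loops $c$ in $V_\reg$. It decreases with $V$. Take a blow-up $(r_i^{-1}X,M,N,x)\to(Y,N_Y,y)$. By Theorem \ref{thm:thin} (1) and Lemma \ref{lem:gap}, its group $G_Y$ has at most $1/\theta(x)$ elements.

Represent each $g\in G_Y$ by a based loop $c^g$, and let $h_i(g)\in G$ be the class of an approximating loop. The finitely many loops $c^gc^{g'}(c^{gg'})^{-1}$ belong to $N_Y$, so $h_i:G_Y\to G$ is a homomorphism for large $i$. Let $N_i\supset N$ be the preimage of $h_i(G_Y)$. It is normal, because $G$ is abelian.

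Any limit of the $N_i$ contains $N_Y$ and all the $c^g$, so it has trivial group. By Theorem \ref{thm:thin} (2), all loops in $B_{r_i}(x)_\reg$ have their classes in $h_i(G_Y)$ when $i$ is large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:PD}]
For $k=n$, \eqref{eq:dim} and (F4) give
\[
H_c^n(M)\cong H_c^n(M_\reg)\cong H_0(M_\reg)\cong H_0(M).
\]

For $k=n-1$, choose balls $V_x$ as in Proposition \ref{prop:local}. By (F7) we may assume that $H_1(V_x)\to H_1(M)$ is zero. Let $L_x\subset H_1(M_\reg)$ be the image of $H_1((V_x)_\reg)$, and put $T_x=j(L_x)$. Then $\#T_x\le1/\theta(x)$.

For an open cover $\{U_\lambda\}$ of a space $U$, the Mayer--Vietoris spectral sequence identifies the cokernel of $\bigoplus H_1(U_\lambda)\to H_1(U)$ with the first homology of the complex $\bigoplus H_0(U_{\lambda_0}\cap\dots\cap U_{\lambda_p})$. By (F4), the covers $\{V_x\}$ of $M$ and $\{(V_x)_\reg\}$ of $M_\reg$ give the same complex. Hence the inclusion induces
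\[
H_1(M_\reg)\Big/\sum_xL_x\cong H_1(M).
\]

Since $\dim S\le n-2$, the Mayer--Vietoris sequence shows that $H_c^{n-2}(S)$ is generated by the images of the groups $H_c^{n-2}(S\cap V_x)$. By naturality of \eqref{eq:j}, $\ker j\subset\sum_xL_x$. So $H_1(M_\reg)\to H_1(M)$ factors through $j$. The resulting map $D_M$ is surjective, with kernel $\sum_xT_x$.

For $k\ge n-1$, the group $H_c^k(M_\reg)$ surjects onto $H_c^k(M)$ and onto $H_c^k$ of the manifold part. So $D_M$ is the unique map compatible with the duality of the manifold part. This characterization is topological, and it implies naturality.
\end{proof}

We recall the universal coefficient sequence (\cite{Ma}), which is natural for open inclusions:
\begin{equation}\label{eq:UCT}
0\to\Ext(H_c^{k+1}(U),A)\to\bar H_k(U;A)\to\Hom(H_c^k(U),A)\to0.
\end{equation}
We also recall that the quotient map of an involution is injective on $H_c^*(-;\Q)$ (\cite[II.19]{Br}).

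\begin{proof}[Proof of Corollary \ref{cor:PD}]
The kernel of $D_M$ is a torsion group, and it is zero if $\theta>1/2$. So $D_M\otimes\Q$ is an isomorphism. By \eqref{eq:UCT},
\[
\bar H_{n-1}(M)\cong\Hom(H_c^{n-1}(M),\Z)\cong\Hom(H_1(M),\Z)\cong H^1(M).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:positive}]
Let $X$ be orientable. By Lemma \ref{lem:meridian} and Theorems \ref{thm:thin} and \ref{thm:remove}, the cover with group $H_c^{n-1}(X)$ has an $\RCD(n-1,n)$ completion. Its volume is $\#H_c^{n-1}(X)\cdot|X|$, and this is at most $|\mathbb S^n|$ by Bishop's inequality. Now \eqref{eq:UCT} gives $\bar H_{n-1}(X)=0$.

If $X$ is non-orientable, we apply this to the double cover of Theorem \ref{thm:cover} and obtain $H_c^{n-1}(X;\Q)=0$. Since $H_c^n(X)\cong H_c^n(X_\reg)\cong\Z_2$, \eqref{eq:UCT} gives $\bar H_{n-1}(X)\cong\Z_2$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

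\begin{proof}[Proof of $(\mathrm A)$, $(\mathrm B)$ and $(\mathrm C)$]
By \eqref{eq:dim}, the map $H_c^n(M_\reg)\to H_c^n(M)$ is onto, and it is bijective if $M$ has no boundary. Since $M_\reg$ is a connected manifold, $H_c^n(V)\to H_c^n(M)$ is onto for every non-empty open $V\subset M$. If $M$ meets $\partial X$, then by (F5) we may take $V\cong\R^n_+$, for which $H_c^n(V)=0$. Hence
\[
H_c^n(M)\cong\begin{cases}
\Z&\text{if $M$ is orientable and has no boundary},\\
\Z_2&\text{if $M$ is non-orientable and has no boundary},\\
0&\text{if $M$ meets }\partial X.
\end{cases}
\]
Also $H_c^{n+1}=0$ on all locally closed subsets of $X$. Thus (a), (b) and (e) are equivalent. By \eqref{eq:UCT}, (b) $\Rightarrow$ (c) $\Rightarrow$ (d) $\Rightarrow$ (e). This proves (A).

By \eqref{eq:UCT} again, the torsion subgroup of $\bar H_{n-1}(M)$ is $\Ext(H_c^n(M),\Z)$, which gives (B).

For (C), the map $H_c^n(M\setminus Q)\to H_c^n(M)$ is onto, so $H_c^n(Q)=0$. Now apply \eqref{eq:UCT}.
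\end{proof}

\begin{proof}[Proof of $(\mathrm D)$]
We use the orientation marking. If $x$ has an orientable neighborhood, then all tangent cones at $x$ are orientable, by Lemma \ref{lem:loops}. If one tangent cone is orientable, then Theorem \ref{thm:thin} (2), with $N_i=N$, gives an orientable neighborhood. The exceptional set is the branch locus, which is thin.

Let $x\notin\partial X$, and let $V$ be a small ball about $x$. We claim that, for a smaller ball $V'$, the image of $H_c^{n-1}(V')\to H_c^{n-1}(V)$ is a torsion group. If $x$ has an orientable neighborhood, this is Proposition \ref{prop:local}. Otherwise every ball about $x$ has connected preimage in the double cover $\hat X$. So $x$ has a single preimage, and $\pi^{-1}V$ and $\pi^{-1}V'$ are balls about it. By Theorem \ref{thm:cover}, Proposition \ref{prop:local} applies to $\pi^{-1}V$. The claim follows, because $\pi^*$ is rationally injective.

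Consequently $\varinjlim_V\Hom(H_c^{n-1}(V),\Z)=0$. The groups $H_c^n(V)$ of small balls are all $\Z$ in the first case and all $\Z_2$ in the second, and the maps between them are isomorphisms. Passing to the direct limit in \eqref{eq:UCT} gives $(\Z,0)$ and $(0,\Z_2)$, respectively.
\end{proof}

\begin{thebibliography}{CMMP}

\bibitem[AGS]{AGS} L. Ambrosio, N. Gigli and G. Savar\'e, \emph{Bakry--\'Emery curvature-dimension condition and Riemannian Ricci curvature bounds}, Ann. Probab. 43 (2015).

\bibitem[ABS]{ABS} G. Antonelli, E. Bru\`e and D. Semola, \emph{Volume bounds for the quantitative singular strata of non collapsed RCD metric measure spaces}, Anal. Geom. Metr. Spaces 7 (2019).

\bibitem[AS]{AS} G. Antonelli and G. Sz\'ekelyhidi, \emph{Removability of non-isolated singularities for Einstein metrics and RCD spaces}, arXiv:2609.01464.

\bibitem[Br]{Br} G. Bredon, \emph{Sheaf theory}, 2nd ed., Springer, 1997.

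\bibitem[BBP]{BBP} C. Brena, E. Bru\`e and A. Pigati, \emph{Lower Ricci curvature bounds and the orientability of spaces}, arXiv:2412.19288.

\bibitem[BNS]{BNS} E. Bru\`e, A. Naber and D. Semola, \emph{Boundary regularity and stability for spaces with Ricci bounded below}, Invent. Math. 228 (2022).

\bibitem[CM]{CM} F. Cavalletti and E. Milman, \emph{The globalization theorem for the curvature-dimension condition}, Invent. Math. 226 (2021).

\bibitem[CMMP]{CMMP} N. Cavallucci, D. Marti, A. Mondino and R. Perales, \emph{Orientability of metric manifolds and metric spaces with curvature bounds}, arXiv:2610.03968.

\bibitem[CC]{CC} J. Cheeger and T. Colding, \emph{On the structure of spaces with Ricci curvature bounded below. I}, J. Differential Geom. 46 (1997).

\bibitem[De]{De} Q. Deng, \emph{H\"older continuity of tangent cones in RCD$(K,N)$ spaces and applications to non-branching}, Geom. Topol. 29 (2025); arXiv:2009.07956.

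\bibitem[DP]{DP} Q. Deng and A. Pigati, \emph{Topology of non-collapsed three-dimensional RCD spaces}, arXiv:2512.21961.

\bibitem[DG1]{DG1} G. De Philippis and N. Gigli, \emph{From volume cone to metric cone in the nonsmooth setting}, Geom. Funct. Anal. 26 (2016).

\bibitem[DG2]{DG2} G. De Philippis and N. Gigli, \emph{Non-collapsed spaces with Ricci curvature bounded from below}, J. \'Ec. polytech. Math. 5 (2018).

\bibitem[EKS]{EKS} M. Erbar, K. Kuwada and K.-T. Sturm, \emph{On the equivalence of the entropic curvature-dimension condition and Bochner's inequality on metric measure spaces}, Invent. Math. 201 (2015).

\bibitem[Gi]{Gi} N. Gigli, \emph{Nonsmooth differential geometry}, Mem. Amer. Math. Soc. 251 (2018).

\bibitem[GRS]{GRS} N. Gigli, T. Rajala and K.-T. Sturm, \emph{Optimal maps and exponentiation on finite-dimensional spaces with Ricci curvature bounded from below}, J. Geom. Anal. 26 (2016).

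\bibitem[Han]{Han} B.-X. Han, \emph{Ricci tensor on RCD$^*(K,N)$ spaces}, J. Geom. Anal. 28 (2018).

\bibitem[HS]{HS} J. Harvey and C. Searle, \emph{Orientation and symmetries of Alexandrov spaces with applications in positive curvature}, J. Geom. Anal. 27 (2017).

\bibitem[Ho]{Ho} S. Honda, \emph{Ricci curvature and orientability}, Calc. Var. Partial Differential Equations 56 (2017).

\bibitem[HW]{HW} W. Hurewicz and H. Wallman, \emph{Dimension theory}, Princeton Univ. Press, 1941.

\bibitem[Ji]{Ji} R. Jiang, \emph{Cheeger-harmonic functions in metric measure spaces revisited}, J. Funct. Anal. 266 (2014).

\bibitem[JLZ]{JLZ} R. Jiang, H. Li and H. Zhang, \emph{Heat kernel bounds on metric measure spaces and some applications}, Potential Anal. 44 (2016).

\bibitem[KM]{KM} V. Kapovitch and A. Mondino, \emph{On the topology and the boundary of $N$-dimensional RCD$(K,N)$ spaces}, Geom. Topol. 25 (2021).

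\bibitem[Ke]{Ke} C. Ketterer, \emph{Cones over metric measure spaces and the maximal diameter theorem}, J. Math. Pures Appl. 103 (2015).

\bibitem[KL]{KL} Y. Kitabeppu and S. Lakzian, \emph{Characterization of low dimensional RCD$^*(K,N)$ spaces}, Anal. Geom. Metr. Spaces 4 (2016).

\bibitem[Li]{Li} Z. Li, \emph{The globalization theorem for CD$(K,N)$ on locally finite spaces}, Ann. Mat. Pura Appl. 203 (2024).

\bibitem[Ma]{Ma} W. Massey, \emph{Homology and cohomology theory}, Marcel Dekker, 1978.

\bibitem[Me]{Me} X. Menguy, \emph{Noncollapsing examples with positive Ricci curvature and infinite topological type}, Geom. Funct. Anal. 10 (2000).

\bibitem[Mi]{Mi} A. Mitsuishi, \emph{Orientability and fundamental classes of Alexandrov spaces with applications}, arXiv:1610.08024.

\bibitem[MN]{MN} A. Mondino and A. Naber, \emph{Structure theory of metric measure spaces with lower Ricci curvature bounds}, J. Eur. Math. Soc. 21 (2019).

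\bibitem[MP]{MP} A. Mondino and R. Perales, \emph{Gromov--Hausdorff and intrinsic flat convergence of RCD$(K,N)$ and Kato spaces}, arXiv:2602.03280.

\bibitem[Pe]{Pe} A. Petrunin, \emph{Alexandrov meets Lott--Villani--Sturm}, M\"unster J. Math. 4 (2011).

\bibitem[Wa]{Wa} J. Wang, \emph{RCD$^*(K,N)$ spaces are semi-locally simply connected}, J. Reine Angew. Math. 806 (2024).

\bibitem[ZZ]{ZZ} H.-C. Zhang and X.-P. Zhu, \emph{Ricci curvature on Alexandrov spaces and rigidity theorems}, Comm. Anal. Geom. 18 (2010).

\end{thebibliography}

\end{document}
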